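\documentclass[12pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\sE}{\mathsf{E}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
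\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\title{Growth of the first cohomology in Galois covers of proper rigid analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We prove that the first mod $\ell$ Betti numbers of the finite \'etale Galois covers of a proper rigid analytic space over an algebraically closed $p$-adic field grow at most linearly with the degree. The bound is uniform in the prime $\ell$, includes $\ell = p$, and requires no algebraicity, no tameness, and no hypothesis on the reduction. It is the bound predicted by the expected finite generation of the \'etale fundamental group.
\end{abstract}

Let $p$ be a prime, and let $C$ be a complete algebraically closed nonarchimedean extension of $\QQ_p$. Our main result is the following.

\begin{theorem} \label{T:main}
For every proper rigid analytic space $X$ over $C$, there is a constant $c$ with the following properties.
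\begin{enumerate}
\item[(a)]
For every finite \'etale Galois cover $Y \to X$ and every prime $\ell$, including $\ell = p$,
\[
\dim_{\FF_\ell} H^1(Y, \FF_\ell) \leq c \deg(Y/X).
\]
\item[(b)]
Suppose that $X$ is connected. For every open normal subgroup $N$ of $\pi_1(X)$, the abelianization of $N$ is topologically generated by at most $c\,[\pi_1(X):N]$ elements.
\end{enumerate}
\end{theorem}
Part (b) is a restatement of (a) for connected covers. (The smooth case of (a) is Theorem~\ref{T:smooth}, and the general case is deduced from it in \S\ref{S:growth}.)

The background is the expectation that the \'etale fundamental group of a smooth proper rigid space over $\mathbb{C}_p$ is topologically finitely generated. This is recorded as an open problem by Achinger, H\"ubner, Lara, and Stix \cite[\S 1]{ahls}, who learned it from Zavyalov. They prove finite generation of the tame quotient, and identify wild ramification along the special fibre as the obstacle in general. By Schreier's formula, finite generation would imply Theorem~\ref{T:main}, which is therefore known when $X$ is algebraic. For general $X$, Scholze \cite{scholze-hodge} proved that each group $H^1(Y,\FF_p)$ is finite, but his argument gives no control as $Y$ varies. We do not prove finite generation itself (see Remark~\ref{R:limits}). What we prove is its consequence for the homology of Galois covers, with arbitrary wild ramification.

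The linear rate is optimal, as one sees from curves of genus at least $2$. In the algebraic case one obtains it by restricting to a proper curve. A rigid space need not contain any curves, and it need not have a formal model with projective special fibre (Hopf surfaces do not). We use properness only as in the finiteness method of Cartan and Serre, in the form given to it by Kiehl \cite{kiehl} and Scholze: $X$ has a finite affinoid covering which can be shrunk. Compactness of restriction maps is not enough by itself (Example~\ref{E:log}), and the proof has three further steps.

First, we show that the different of $Y/X$, although unbounded, has bounded oscillation on any fixed finite set of divisorial points. For this we use almost purity to approximate the different by logarithms of holomorphic functions, in the manner of Demailly \cite{demailly}. (On curves, the convexity of the different goes back to L\"utkebohmert \cite{lutkebohmert}; see also \cite{ctt}.) As a consequence, $Y$ contains open curves of genus $O(\deg(Y/X))$ whose reductions are in general position. Second, we put a family of norms on $H^1(Y,\FF_p) \otimes C^\flat$, defined using finitely many divisorial points, and use Frobenius to bound the dimension in terms of residues at these points. Third, our curves end at the same points at which the norms are defined. A maximum principle then bounds the residues along the curves, and an interpolation argument in characteristic $p$ bounds the residues themselves.

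\section{Divisorial points and generic lines} \label{S:prelim}

We first set up notation and prove two lemmas which reduce questions on affinoids to questions on curves.

\begin{hypothesis} \label{H:field}
Until the proof of Theorem~\ref{T:main}, assume that $C$ is spherically complete and $|C^\times| = \RR_{>0}$. An \emph{extension} of $C$ will mean an algebraically closed valued extension with the same two properties; every valued field over $C$ embeds into one. The tilt $C^\flat$ also has these properties. Over such a field, every norm on a finite-dimensional space has an orthonormal basis, which may be chosen orthogonal for a second given seminorm.

We work with Berkovich spaces, and \emph{smooth} means smooth in the rigid sense. Write $\fo_K$ for the valuation ring of a valued field $K$, $k$ for the residue field of $C$, and $\kappa(x)$ for the residue field of $\calH(x)$. Let $D(r)$ be the closed polydisc of radius $r$ and dimension $d$, with Gauss point $\zeta(r)$. For a tuple $z$, put $|z| = \max_i |z_i|$.
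\end{hypothesis}

\begin{defn} \label{D:divisorial}
A point $x$ of a smooth space of pure dimension $d$ is \emph{divisorial} if $\kappa(x)$ has transcendence degree $d$ over $k$; we then call $\calH(x)$ a \emph{divisorial field}. These points are dense, and each is the only Shilov boundary point of some rational subdomain of any affinoid containing it. Suppose that $t_1,\dots,t_d$ are functions near $x$, of absolute value $1$ at $x$, with algebraically independent residues. Then $x$ is isolated in $t^{-1}(\zeta(1))$, and $\calH(x)$ is finite over $\calH(\zeta(1))$. By the stability theorem \cite[\S 5.3.2]{bgr}, a finite extension of a divisorial field has an orthonormal basis. In particular, $\calH(x)/\calH(\zeta(1))$ is unramified if the residues form a separating transcendence basis. In that case we call the $t_i$ \emph{coordinates}.

The \emph{K\"ahler norm} on continuous differential forms of a divisorial field $K$ is the norm for which the wedge products of the $dt_i$ are orthonormal \cite{temkin-metric}. It is independent of the coordinates, satisfies $\|df\| \leq |f|$, and does not increase under pullback. A form of norm at most $1$ reduces to a form on the residue field.

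For $K'/K$ finite, let $e^{\delta(K'/K)}$ be the radius of the ball dual to $\fo_{K'}$ under the trace pairing. This is also the tensor norm of the diagonal idempotent of $K' \otimes_K K'$, so $\delta$ does not increase under base change to another divisorial field. Since $\fo_{K'}$ is a finite flat local complete intersection over $\fo_K$, the Dedekind and K\"ahler differents agree \cite{stacks}. That is, for coordinates $t_i$ of $K$,
\begin{equation} \label{eq:different}
\|dt_1 \wedge \cdots \wedge dt_d\|_{K'} = e^{-\delta(K'/K)}.
\end{equation}
\end{defn}

\begin{defn}
A \emph{wide open curve} $Z$ is the complement of finitely many disjoint closed discs in a smooth projective curve $\overline{Z}$, with at least one disc in each component. Its \emph{genus} $g(Z)$ is the sum of the genera of the components of $\overline{Z}$, and its number of \emph{ends} $e(Z)$ is the number of discs. We use the slope formulas on curves (see \cite[\S\S 3--4]{ctt}). If a function $f$ and a form $\omega$ have normalized reductions $\overline{f}, \overline{\omega}$ at a type 2 point, then $\log|f|$ and $\log\|\omega\|$ have outgoing slopes $-\ord_v \overline{f}$ and $-1-\ord_v \overline{\omega}$ in the direction $v$.
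\end{defn}

\begin{lemma} \label{L:line}
Let $S$ be a smooth affinoid of pure dimension $d$, and let $z: S \to D(r)$ be finite and \'etale over the origin. Let $C'$ be an extension of $C$ containing units $\lambda_1,\dots,\lambda_{d-1}$ of $\fo_{C'}$ whose residues are algebraically independent over $k$. Let $Z \subseteq S_{C'}$ be the preimage of the line $z_i = \lambda_i z_d$. Then $Z$ is a smooth curve, and for $r' \leq r$, the map $Z \to S$ induces a bijection between the connected components of the loci $|z| \leq r'$.
\end{lemma}
\begin{proof}
The curve $Z$ is smooth above the origin. Elsewhere it is a base change of the fibre of $(z_1/z_d,\dots,z_{d-1}/z_d)$ over a Gauss point, and such a fibre is smooth in characteristic $0$ \cite[\S 6.3]{ducros}.

For the second claim we may take $r' = r$. Every component of $S$ surjects onto $D(r)$ and so meets $Z$. An idempotent on $Z$ restricts to an idempotent on the fibre over the origin, which lifts uniquely to $\calO(S) \otimes_{\calO(D(r))} C[[z]]$. Write $\calO(S)$ as a summand of a finite free $\calO(D(r))$-module. The coordinates of the lift are power series over $C$ whose restrictions to the line converge for $|z_d| \leq r$. For a homogeneous polynomial $P$ over $C$, the number $|P(\lambda,1)|$ is the largest absolute value of a coefficient. Hence these series converge on $D(r)$, and the idempotent comes from $S$.
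\end{proof}

The next statement is an inequality of the type found by Izumi \cite{izumi}.

\begin{lemma} \label{L:two constants}
Let $U$ be a smooth affinoid of pure dimension $d$, let $z: U \to D(1)$ be finite, and let $x,x'$ be divisorial points in the same component of $\{|z|<1\}$. There is $\theta \in (0,1]$ such that
\[
|f(x)| \leq |f(x')|^{\theta} \|f\|_U^{1-\theta} \qquad (f \in \calO(U)).
\]
\end{lemma}
\begin{proof}
We may assume that $U$ is connected and $f \neq 0$. Put $u = \log \|f\|_U - \log|f| \geq 0$. We must show that $u(x)$ and $u(x')$ agree up to a factor bounded independently of $f$.

First consider two type 2 points in the same component of the interior of a smooth affinoid curve mapping to $U$. Fix a skeleton having them as vertices. The function $u$ is concave on edges, and at an interior vertex $v$ the sum of its outgoing slopes along edges is at most $0$. The slope along an edge of length $l$ is at least $-u(v)/l$. Hence every slope is at most a constant times $u(v)$, and so is the value of $u$ at each neighbouring vertex. The values at the two points are therefore comparable.

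In general, choose $r'<1$ such that $x,x'$ lie in one component of $\{|z| \leq r'\}$, and choose a point $x''$ of this component above $\zeta(r')$. By symmetry it suffices to compare $x$ with $x''$. Over an extension of $C$ containing $\calH(x)$, the point $x$ lifts to a rigid point $\tilde{x}$. A whole neighbourhood of $\tilde{x}$ lies above $x$: for coordinates $t$ at $x$, the locus $|t - t(\tilde{x})|<1$ lies above $t^{-1}(\zeta(1))$, in which $x$ is isolated. Since $z(x)$ is divisorial, $z$ is \'etale over $z(\tilde{x})$. Apply Lemma~\ref{L:line} with $z(\tilde{x})$ as the origin. The resulting curve has type 2 points above $x$ and above $x''$ in the same component of $\{|z| \leq r'\}$, so the previous paragraph applies.
\end{proof}

\section{Oscillation of the different}

We now show that at a fixed divisorial point, the residue fields of all Galois covers are generated by functions of bounded growth.

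\begin{hypothesis} \label{H:cover}
Until the proof of Theorem~\ref{T:main}, let $X$ be connected, smooth, and proper of dimension $d \geq 2$. Let $Q$ be a finite group of order $n$, and let $Y \to X$ be a $Q$-torsor, possibly disconnected. A constant is \emph{uniform} if it does not depend on $Q$ or $Y$; it may depend on $X$ and on points and charts of $X$. The constants implicit in $O(\cdot)$ are uniform.

For $x \in X$, put $B_x = \prod_{y \mapsto x} \calH(y)$, with the maximum norm $\|\cdot\|_x$. For $x$ divisorial, put $\delta(x) = \delta(\calH(y)/\calH(x))$, which is independent of $y$.
\end{hypothesis}

\begin{defn} \label{D:charts}
Fix $\rho \in (0,1)$ and finitely many \emph{charts}. Each is a connected affinoid domain $U \subseteq X$ equipped with two maps: a map $t$ to the $d$-dimensional unit torus which is a composite of rational embeddings and finite \'etale maps, and a finite map $z: U \to D(1)$. We require the sets $\{|z|<\rho\}$, which are open in $X$, to cover $X$.

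Such charts exist. By \cite[Lemma~5.3]{scholze-hodge}, $X$ is covered by finitely many connected affinoids, each lying in the interior of an affinoid $U$ admitting a map $t$. A Noether normalization of $U$ sends the smaller affinoid to a compact subset of a single residue polydisc, which we translate to the origin.
\end{defn}

\begin{lemma} \label{L:traces}
Let $U$ be a chart, and put $A = \calO(U)$ and $B = \calO(Y_U)$. There is an $A^\circ$-submodule $\fB \subset B$ with the following property. For each divisorial $x \in U$, there is a uniform constant $c_x$ such that
\[
\tfrac{1}{2} \|b\|_x \leq \sup_{f \in \fB} |\Tr_{B_x/\calH(x)}(bf)| \leq c_x \|b\|_x \qquad (b \in B_x).
\]
Consequently,
\begin{equation} \label{eq:approximation}
\tfrac{1}{2} e^{\delta(x)} \leq \sup_{f \in \fB} \|f\|_x \leq c_x e^{\delta(x)}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\alpha$ run over $(\ZZ[1/p] \cap [0,1))^d$. The Banach algebra $A_\infty = \widehat{\bigoplus}_\alpha A t^\alpha$ is perfectoid \cite[Lemma~4.5]{scholze-hodge}. Put $B_\infty = B \otimes_A A_\infty$, and let $\fB$ be generated by the coefficients $f_\alpha \in B$ of the elements $\sum f_\alpha t^\alpha$ of $B_\infty^\circ$.

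By almost purity \cite[Theorem~7.9]{scholze-perfectoid}, the diagonal idempotent of $B_\infty \otimes_{A_\infty} B_\infty$ is a finite sum $\sum g_i \otimes h_i$, in which the $g_i$ have spectral norm at most $2$ and $h_i \in B_\infty^\circ$. Then
\[
b = \sum_i g_i \Tr(bh_i) = \sum_{i,\alpha} g_i \Tr(b h_{i,\alpha}) t^\alpha.
\]
Evaluating at the points above $x$ gives the lower bound.

Let $U' \subseteq U$ be a rational subdomain with Shilov boundary $\{x\}$. The algebra $\widehat{\bigoplus} \calO(U') t^\alpha$ is again perfectoid, so its spectral norm defines its topology. Thus there is $c_x$ such that $\max_\alpha |a_\alpha(x)|$ is at most $c_x$ times the supremum of $|\sum a_\alpha t^\alpha|$ over the points above $x$. By clearing denominators and by continuity, this remains true for coefficients $a_\alpha \in \calH(x)$. Applying it to $\Tr(bf)$ with $f \in B_\infty^\circ$ gives the upper bound.

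Finally, \eqref{eq:approximation} follows from the identity $\|f\|_x = e^{\delta(x)} \sup_{\|b\|_x \leq 1} |\Tr(bf)|$.
\end{proof}

\begin{prop} \label{P:harnack}
For any two divisorial points $x,x'$ of $X$, we have $\delta(x) - \delta(x') = O(1)$.
\end{prop}
\begin{proof}
The components of the loci $\{|z|<1\}$ in the charts form a finite open covering of $X$. Choose a finite set $\Sigma$ of divisorial points containing $x$, $x'$, the Shilov boundaries of the charts, and a point of each nonempty intersection of two members of this covering. Let $M$ be the maximum of $\delta$ on $\Sigma$.

In any chart, \eqref{eq:approximation} gives $\log \|f\|_{Y_U} \leq M + O(1)$ for $f \in \fB$. If $a_j \in A$ are the coefficients of the characteristic polynomial of $f$, then $\|f\|_w = \max_j |a_j(w)|^{1/j}$ for all $w \in U$. Apply Lemma~\ref{L:two constants} to the $a_j$ and take the supremum over $f$. For $w,w' \in \Sigma$ in the same member of the covering, we obtain
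\[
\delta(w) \leq \theta \delta(w') + (1-\theta) M + O(1)
\]
with $\theta>0$ uniform. Hence $\delta(w) \geq M - O(1)$ implies $\delta(w') \geq M - O(1)$. Start at a point where the maximum is attained and use the connectedness of $X$.
\end{proof}

The following argument counts dimensions with a valuation, as in the theory of Okounkov bodies \cite{lm}.

\begin{prop} \label{P:generators}
Let $\eta$ be a divisorial point of a chart $U$ with $|z(\eta)|<1$. There are a uniform constant $R \geq 1$ and a finite-dimensional $Q$-stable $k$-subspace $W \subset \prod_{y \mapsto \eta} \kappa(y)$ with the following properties.
\begin{enumerate}
\item[(a)]
We have $1 \in W$ and $\dim W \geq 2n$, and the image of $W$ generates each field $\kappa(y)$ over $k$.
\item[(b)]
Every element of $W$ is the residue of some $f \in \calO(Y_U)$ with $\|f\|_\eta \leq 1$ and $\|f\|_{Y_U} \leq R$.
\end{enumerate}
\end{prop}
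\begin{proof}
We first adapt the finite map to $\eta$. Choose $s_1,\dots,s_d \in A$ of absolute value $1$ at $\eta$ with algebraically independent residues. Choose $\varpi \in C^\times$, of absolute value $\sigma$, with $\sigma \|s_i\|_U < 1$ for all $i$, and choose $l$ with $|z(\eta)|^l < \sigma$. The functions $z'_i = z_i^l + \varpi s_i$ define a map $U \to D(1)$ sending $\eta$ to $\zeta(\sigma)$. It is finite because its reduction is that of $(z_i^l)$ \cite[\S 6.3.5]{bgr}. Put $K_0 = \calH(\zeta(\sigma))$ and $B_0 = \prod B_x$, where $x$ runs over the preimage of $\zeta(\sigma)$. Then $N = \dim_{K_0} B_0$ equals $n \deg z'$.

For such a point $x$, choose $n$ elements of $\fB$ whose determinant over $\calH(x)$ is within a factor $2$ of the supremum. By Cramer's rule and Lemma~\ref{L:traces}, their dual basis has norm at most $4$. Their $\fo_{\calH(x)}$-span therefore contains the ball of radius $e^{\delta(x)}/4$ in $B_x$. The $\fo_{K_0}$-span of $A^\circ$ contains a fixed ball in $\prod \calH(x)$. By Proposition~\ref{P:harnack}, the $\fo_{K_0}$-span of $\fB$ thus contains a ball of radius $e^{\delta(\eta) - O(1)}$ in $B_0$, while $\fB$ is bounded on $Y_U$ by $e^{\delta(\eta) + O(1)}$. Choose a nearly maximal determinant again, and rescale. We obtain a uniform integer $b \geq 0$ and a $K_0$-basis $f_1,\dots,f_N \in B$ of $B_0$, such that $\|f_i\|_{Y_U} \leq \sigma^{-b}$ and $\sum \fo_{K_0} f_i$ contains the unit ball of $B_0$.

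Let $E$ be the space of sums $f = \sum P_i(z') f_i$ with $\deg P_i \leq m$. If $f$ has norm at most $1$ in $B_0$, then $P_i \in \fo_{K_0}$, whence $\|f\|_{Y_U} \leq \sigma^{-m-b}$. The residues of these $f$ form a $k$-vector space $\overline{E}$ of dimension $N \binom{m+d}{d}$. Let $\overline{z}$ be the residue of $z'/\varpi$. The $j$-th coefficient of the characteristic polynomial of $f$ over $C\langle z' \rangle$ has norm at most $1$ at $\zeta(\sigma)$ and at most $\sigma^{-j(m+b)}$ at $\zeta(1)$. It therefore reduces to a polynomial $\overline{a}_j(\overline{z})$ of degree at most $j(m+b)$.

Let $\nu$ be the lexicographic order of vanishing at the origin on $k(\overline{z})$, extended to a $\QQ^d$-valued valuation on an algebraic closure. For $\overline{f} \in \overline{E}$ nonzero, let $\nu(\overline{f})$ be the least valuation of a root of its characteristic polynomial. This equals $\min_j \nu(\overline{a}_j)/j$, so its coordinates are nonnegative with sum at most $m+b$. Choose a basis of $\overline{E}$ adapted to the filtration by $\nu$, and group its members according to the coordinatewise integer part of $\nu$. The members of one group are linearly independent over $k(\overline{z})$. Indeed, the terms of least valuation in a relation would involve basis vectors with equal $\nu$, and would give a $k$-linear relation in a graded piece. There are at most $\binom{m+b+d}{d}$ groups, so the $k(\overline{z})$-span of $\overline{E}$ has dimension at least
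\[
N \binom{m+d}{d} \Big/ \binom{m+b+d}{d}.
\]
For a suitable uniform $m$, this exceeds $N - n/2$.

The image of $\overline{E}$ in $\prod_{y \mapsto \eta} \kappa(y)$ then spans more than half of this $k(\overline{z})$-algebra. Let $W_0$ be the sum of the $Q$-translates of this image. By symmetry, the image of $W_0$ spans more than half of each $\kappa(y)$, so it generates $\kappa(y)$ over $k(\overline{z})$. Let $W$ be the span of $1$, the $\overline{z}_i$, and the $\overline{z}_1^j W_0$ for $0 \leq j \leq 3$. Since $W_0$ contains more than $n/2$ elements independent over $k(\overline{z})$, we have $\dim W \geq 2n$.
\end{proof}

\section{Test curves in characteristic \texorpdfstring{$p$}{p}} \label{S:test}

This section is purely algebraic. We show that certain spaces attached to a function field have dimension $O(n)$ as soon as their restrictions to a generic curve do.

\begin{hypothesis}
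Throughout \S\ref{S:test}, let $\kappa = \prod_{y=1}^q \kappa_y$ be a product of function fields of dimension $d$ over $k$. Suppose that $Q$ acts on the $k$-algebra $\kappa$ and permutes the factors transitively, so that $q$ divides $n$. Let $W \subset \kappa$ be a finite-dimensional $Q$-stable subspace satisfying condition (a) of Proposition~\ref{P:generators}. Fix a basis $f_0 = 1, f_1, f_2, \dots$ of $W$, and let $W^{(p)}$ be the span of the $f_j^p$. Fix a smooth model $P = \coprod P_y$ of $\kappa$ such that the $f_j$ define an immersion of each $P_y$ into affine space.
\end{hypothesis}

\begin{defn}
A \emph{test curve} over an algebraically closed field $k' \supset k$ is a subscheme $Z_0 \subset P_{k'}$ given by equations
\[
g_i = \sum_j (u_{ij} f_j + v_{ij} f_j^p) = 0 \qquad (1 \leq i \leq d-1),
\]
where the $u_{ij}, v_{ij} \in k'$ are algebraically independent over $k$. The differentials $dg_i$ depend only on $u$, and they are independent on a dense open set. Since the constant terms $v_{i0}$ are generic, $Z_0$ has finite intersection with every nowhere dense closed subset defined over $k(u)$. We remove such subsets from $P$ without further comment.
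\end{defn}

\begin{lemma} \label{L:bertini}
The part of a test curve lying in $P_y$ is an integral curve. Its function field $F_y$ contains $\kappa_y$, and $\kappa_y$ is separably closed in $F_y$.
\end{lemma}
\begin{proof}
This is the usual proof of Bertini's theorem \cite{jouanolou}. Let $P' \to P_y$ be \'etale with $P'$ integral. Fix $u$, let $\mathbb{A}$ be the affine space of the parameters $v$, and let $I \subset \mathbb{A} \times P'$ be the incidence variety. It is an affine bundle over $P'$, and is smooth over $\mathbb{A}$ of relative dimension $1$. Hence $I \times_{\mathbb{A}} I$ has pure dimension $\dim \mathbb{A} + 2$. Over the pairs of points with distinct images in $P_y$, it is an affine bundle. The remaining part has dimension $\dim \mathbb{A} + 1$. Thus $I \times_{\mathbb{A}} I$ is irreducible, and the generic fibre of $I \to \mathbb{A}$ is geometrically integral. As $P'$ is arbitrary, all the claims follow.
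\end{proof}

We write $F = \prod F_y$. The \emph{rank on a test curve} of a $k$-space which can be restricted to $F$ is the dimension of the $k'$-span of its image. It does not depend on the test curve, since the parameters of any two are conjugate over $k$.

\begin{lemma} \label{L:rado}
Let $\fb$ be a finite-dimensional space of functions on a disjoint union of $q$ integral varieties of positive dimension over an algebraically closed field. For a set $J$ of components, let $r(J)$ be the dimension of the restriction of $\fb$ to their union. Suppose that $r$ is invariant under a transitive permutation group. Then evaluation at $a$ general points of each component has rank $\min(\dim \fb, aq)$.
\end{lemma}
\begin{proof}
The function $r$ is submodular, and the translates of $J$ cover all components equally often, so $r(J) \geq |J| \dim \fb/q$. By Rado's theorem on independent representatives \cite{rado}, the largest rank obtained by choosing $a$ evaluation functionals from each component is $\min_J (r(J) + a(q-|J|))$. This equals $\min(\dim \fb, aq)$.
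\end{proof}

\begin{prop} \label{P:grid}
Let $\fa \subset \Omega^1_{\kappa/k}$ be a finite-dimensional $Q$-stable subspace whose rank on a test curve is at most $mn$, where $m$ is a positive integer. Then there are $dm^{d-1}$ test curves over a common field $k'$ such that no nonzero element of $\fa \otimes k'$ pulls back to zero on all of them. In particular, $\dim \fa \leq d m^d n$.
\end{prop}
\begin{proof}
Fix generic $u$, and let $\xi$ be a nowhere vanishing vector field killing the $dg_i$. It is tangent to every test curve with this $u$. Put $\fb = \{\omega(\xi): \omega \in \fa \otimes k'\}$, with $k'$ large. A form $\omega$ pulls back to zero on such a curve $Z_0$ exactly when $\omega(\xi)$ vanishes on $Z_0$. Since $Q$ permutes the test curves, Lemma~\ref{L:rado} applies to $\fb|_{Z_0}$.

Let $h_1,\dots,h_m$ be elements of $W^{(p)} \otimes k'$ which are independent and generic over the field of definition of $Z_0$. We claim that an element of $\fb$ which vanishes at the zeros on $Z_0$ of each $h_j$ vanishes on $Z_0$.

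To see this, put $a = n/q$. As $\dim W \geq (a+1)q$, Lemma~\ref{L:rado} shows that $W^{(p)}$ takes arbitrary values at $a+1$ general points of each $P_y$. Some member of our family of curves then passes through these points. The fibre powers of the incidence variety are smooth over $\mathbb{A}$, so the generic member $Z_0$ also contains a tuple of points at which $W^{(p)}$ takes arbitrary values. Now consider the pairs consisting of a general tuple of $a$ points on each component of $Z_0$ and an element $h$ of $W^{(p)} \otimes k'$ vanishing on the tuple. They form a vector bundle of total dimension $\dim W$. For a general pair, $h$ is nonzero on every component of $Z_0$, because we can prescribe one more value on each. So the projection to $h$ is generically finite, and hence dominant. The zeros of $h_1,\dots,h_m$ therefore include $ma$ independent generic points of each component. As $\dim \fb|_{Z_0} \leq maq$, Lemma~\ref{L:rado} proves the claim.

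For each $i$, choose $m$ equations $g_i^{(1)},\dots,g_i^{(m)}$ with the given $u$ and with independent generic parameters $v$. These define $m^{d-1}$ test curves. Suppose that $b \in \fb$ vanishes on all of them. We show by descending induction on $i$ that $b$ vanishes on every variety
\[
S = \{g_1^{(j_1)} = \cdots = g_i^{(j_i)} = 0\}.
\]
Suppose this known for $i+1$. Cut out a test curve $Z_0 \subset S$ by new generic equations $g_{i+1},\dots,g_{d-1}$. The elements $h_j = g_{i+1}^{(j)} - g_{i+1}$ are as in the claim, and $b$ vanishes at their zeros on $Z_0$ by induction. So $b$ vanishes on $Z_0$. This curve is the generic fibre of a smooth map from $S$ to an affine space, so $b$ vanishes on $S$. For $i = 0$ we get $b = 0$.

Finally, $d$ independent choices of $u$ give vector fields which generically span the tangent bundle. Together they provide the required curves.
\end{proof}

\begin{defn}
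For a field $\kappa_y$ as above, let $\sE(\kappa_y)$ be the space of invariants of $\mathrm{Aut}(\kappa_y^{\mathrm{alg}}/\kappa_y)$ in the additive quotient $\kappa_y^{\mathrm{alg}}/\kappa_y$. It is functorial for field extensions and carries a Frobenius $s \mapsto s^p$. Put $\sE(\kappa) = \prod \sE(\kappa_y)$, and define $\sE(F)$ likewise.
\end{defn}

In the next proof we pass from the kernel of Frobenius to exact forms, as in Mumford's argument in \cite{mumford}.

\begin{prop} \label{P:frobenius grid}
Let $\fd \subset \sE(\kappa)$ be a finite-dimensional subspace stable under $Q$ and Frobenius, whose rank on a test curve is at most $mn$. Then $\dim \fd \leq dm^d n$.
\end{prop}
\begin{proof}
The kernel of Frobenius on $\fd$ lies in $\kappa^{1/p}/\kappa$. The map $s \mapsto d(s^p)$ identifies it semilinearly with a $Q$-stable space $\fa$ of forms, compatibly with restriction to test curves. So $\fa$ has rank at most $mn$ on a test curve. Take the curves given by Proposition~\ref{P:grid}, and let $\mathfrak{k} \subseteq \fd \otimes k'$ be the kernel of restriction to all of them. It suffices to show that $\mathfrak{k} = 0$.

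Frobenius preserves $\mathfrak{k}$ and is injective on it, so $\mathfrak{k}$ is spanned by fixed vectors. Since $k$ is algebraically closed, these lie in $\fd$. A component $s$ of such a vector satisfies $s^p - s \in \kappa_y$ and $s \in F_y$, so $s \in \kappa_y$ by Lemma~\ref{L:bertini}.
\end{proof}

\section{Lifting of test curves}

We next lift test curves to analytic curves in $Y$, with control on the genus and on the position of the ends.

\begin{defn} \label{D:V}
Fix $\rho < \rho_0 < \rho_1 < \rho_2 < 1$. For a chart $U$, put $U(r) = z^{-1}(D(r))$. Let $V \subset X$ be the union over all charts of the finite sets $z^{-1}(\zeta(\rho_1))$, and let $V_Y$ be its preimage in $Y$. Note that each point of $V$ satisfies $|z|<\rho$ in some other chart.
\end{defn}

\begin{prop} \label{P:curves}
Let $\eta$ be a divisorial point of a chart $U$ with $|z(\eta)|<\rho$, and let $W$ be as in Proposition~\ref{P:generators}. There are an extension $C'$ of $C$, a smooth affinoid curve $Z^+ \to Y_{C'}$, and a wide open curve $Z \subset Z^+$ with the following properties.
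\begin{enumerate}
\item[(a)]
We have $g(Z) + e(Z) = O(n)$.
\item[(b)]
Each end of $Z$ converges to a type 2 point of $Z^+$ lying above $V_Y$.
\item[(c)]
There are type 2 points $x_y \in Z$ above the points $y \mapsto \eta$, such that $\prod \kappa(x_y)$ is the ring $F$ of a test curve for $W$.
\item[(d)]
A finite \'etale cover of $Y$ which splits over $Z$ splits over $Y_{U(\rho_0)}$.
\end{enumerate}
\end{prop}
\begin{proof}
Lift the basis of $W$ to functions $\tilde{f}_j$ as in Proposition~\ref{P:generators}(b), with $\tilde{f}_0 = 1$. Apply that proposition also at the points of $U$ above $\zeta(\rho_1)$ and $\zeta(\rho_2)$, and rescale. This gives finitely many $h_l \in \calO(Y_U)$ of norm at most $1/2$, such that at each point of $Y$ above these points, some wedge product of $d$ of the $dh_l$ has norm at least a uniform positive constant. Include a nonzero constant among the $h_l$.

Choose $\varpi \in C$ with $|\varpi| = \rho$, and a uniform $m$ with $(\rho_0/\rho)^m > R^p$. Let $C_1$ be an extension of $C$ containing integral elements $u_{ij}, v_{ij}, w_{il}$ with algebraically independent residues. Put
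\[
g_i = (z_i/\varpi)^m + \sum_l w_{il} h_l + \sum_j (u_{ij} \tilde{f}_j + v_{ij} \tilde{f}_j^p) \qquad (1 \leq i \leq d),
\]
omitting the last sum when $i = d$. Where $|z| \geq \rho_0$, the sums are strictly smaller than $(|z|/\rho)^m$. Hence for $\rho_0 \leq \rho' \leq 1$, the preimage of $D((\rho'/\rho)^m)$ under $g$ is $Y_{U(\rho'),C_1}$. Comparing reductions, we see that it is finite over this polydisc, of degree $N = m^d n \deg z$. Put $r_i = (\rho_i/\rho)^m$. The points above $\zeta(r_i)$ are the Shilov points of $Y_{U(\rho_i),C_1}$, that is, the canonical lifts of the points of $Y$ above $z^{-1}(\zeta(\rho_i))$.

Let $y'$ be such a point, with $i \in \{1,2\}$. The form $dg_1 \wedge \cdots \wedge dg_d$ is a polynomial in the parameters, and the wedge products of the $dh_l$ are among its coefficients. Its norm at $y'$ is therefore bounded below by a uniform positive constant, and it is at most $r_i^d$. By \eqref{eq:different},
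\begin{equation} \label{eq:small different}
\delta(\calH(y')/\calH(\zeta(r_i))) = O(1).
\end{equation}
Write $dg_1 \wedge \cdots \wedge dg_d = J\, dt_1 \wedge \cdots \wedge dt_d$, with $t$ as in Definition~\ref{D:charts}. By \eqref{eq:different} and Proposition~\ref{P:harnack}, $\log|J(y')| = \delta(\eta) + O(1)$. Thus the norm $\Delta$ of $J$ under $g$ is nonzero, and
\begin{equation} \label{eq:jensen}
\log|\Delta(\zeta(r_2))| - \log|\Delta(\zeta(r_1))| = O(n).
\end{equation}
Since the constant terms of the $g_i$ are generic, $\Delta(0) \neq 0$. So Lemma~\ref{L:line} applies to $g$ over $D(r_2)$, with ground field $C_1$. Let $Z^+$ be the resulting curve $g_i = \lambda_i g_d$, put $Z(r) = \{|g_d|<r\} \subset Z^+$, and take $Z = Z(r_1)$. The Gauss point of radius $r$ on the line maps to $\zeta(r)$, which gives (b). Applying Lemma~\ref{L:line} to a finite \'etale cover gives (d).

For (a), note first that $e(Z) \leq N$. Let $\mathcal{D}(r)$ be the sum of $[\calH(x):K_r]\,\delta(\calH(x)/K_r)$ over the points $x \in Z^+$ above the Gauss point of radius $r$ on the line, where $K_r$ is the field of that point. This function is continuous and piecewise affine in $\log r$. The Riemann--Hurwitz formula for wide open curves \cite[Theorem~6.2.7]{ctt}, applied to $g_d$, states that
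\[
N - 2\,\#\pi_0(Z(r)) + 2g(Z(r)) + e(Z(r)) = \frac{d}{d \log r} \bigl( \log|\Delta(\zeta(r))| + \mathcal{D}(r) \bigr),
\]
where we take left derivatives. (The first term on the right counts ramification points, and the second is the sum of the slopes of the different along the ends.) For $r \geq r_1$ the left side is at least $2g(Z)$. We have $\mathcal{D}(r_1) \geq 0$, and $\mathcal{D}(r_2) = O(n)$ by \eqref{eq:small different} and base change. Integrating from $r_1$ to $r_2$ and using \eqref{eq:jensen}, we get $g(Z) = O(n)$.

For (c), let $K$ be the completion, for the Gauss norm, of the field obtained from $\calH(y)$ by adjoining all the parameters $u,v,w,\lambda$ other than the $v_{i0}$. Define $v_{i0} \in \fo_K$ by the equations $g_i = \lambda_i g_d$. At $y$, the functions $z_i/\varpi$ and $h_l$ have absolute value less than $1$, so these equations reduce to those of a test curve. By smoothness of the incidence variety, the full set of parameters, together with one further element $s$, is a system of coordinates of $K$. Thus $K$ is unramified over the Gauss field in these coordinates. Extend scalars from that field to the Gauss completion of $C'(s)$. The result is an unramified algebra whose reduction is the field $F_y$ of Lemma~\ref{L:bertini}. It defines the required point $x_y$, which lies in $Z$ because $|g_d(x_y)|<1$.
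\end{proof}

\section{Norms on cohomology}

We now attach to $H^1(Y,\FF_p)$ spaces of the two kinds considered in \S\ref{S:test}. The norms used here are a pointwise counterpart of the d\'ecalage construction of Bhatt, Morrow, and Scholze \cite{bms}. The local computations follow Tate \cite{tate}.

\begin{defn}
Fix $\epsilon = (1,\zeta_p,\dots) \in C^\flat$, so that $|\epsilon-1| = |p|^{T_0}$ with $T_0 = p/(p-1)$. Let $K$ be a divisorial field with residue field $\kappa_K$ and absolute Galois group $G_K$. Let $L$ be the tilt of its completed algebraic closure. For $s \in L$, put $(\partial s)(\sigma) = \sigma(s) - s$, and give cochains $G_K \to L$ the supremum norm. View $a \in H^1(K,\FF_p) \otimes C^\flat$ as a homomorphism $G_K \to C^\flat$. For $T>0$, put
\[
N_{K,T}(a) = \inf_{s \in L} \max\{ |s|, \ |p|^{-T} \|a - \partial s\| \}.
\]
Then $\|a\| \leq N_{K,T}(a) \leq |p|^{-T}\|a\|$. For $\varphi$ the Frobenius of $C^\flat$, we have
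\begin{equation} \label{eq:scaling}
N_{K,pT}(\varphi a) = N_{K,T}(a)^p.
\end{equation}
Call $T$ \emph{admissible} if $T_0/p^2 < T < T_0/p$. In particular, admissible values are less than $1$.
\end{defn}

\begin{defn}
For $u \in \fo_K^\times$, choose a system of $p$-power roots $u^\flat \in L$, and define $\chi_u$ by $\sigma(u^\flat) = \epsilon^{\chi_u(\sigma)} u^\flat$. Every class in $H^1(K,\FF_p)$ is the reduction of some $\chi_u$.

Fix coordinates $t_i$ of $K$. The completion $K_\infty$ of $K(t^{1/p^\infty})$ is perfectoid, and the Galois group of this tower is $\Gamma = \ZZ_p^d$. Let $E \subset K_\infty^\flat$ be the unramified extension, with residue field $\kappa_K$, of the Gauss completion of $C^\flat(t^\flat)$. Then $K_\infty^\flat$ is the completed perfection of $E$. We have $\fo_E/p^\flat = \fo_K/p$, compatibly with the logarithmic derivations $\vartheta_i$ in the coordinates. Taylor's formula gives
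\begin{equation} \label{eq:taylor}
\Bigl\| \partial v - (\epsilon-1) \sum_i \vartheta_i(v) \chi_{t_i} \Bigr\| \leq |\epsilon-1|^2 |v| \qquad (v \in E).
\end{equation}
In particular, $\|\partial v\| \leq |p|^{T_0/p} |v|$ for $v \in E^{1/p}$.
\end{defn}

\begin{lemma} \label{L:tate}
Let $T$ be admissible.
\begin{enumerate}
\item[(a)]
The residues of the elements $s \in \fo_L$ with $\|\partial s\| \leq |p|^T$ are exactly the elements of $\kappa_K^{1/p}$.
\item[(b)]
The infimum defining $N_{K,T}(a)$ is attained.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a cocycle \emph{reduced} if it is inflated from $\Gamma$ and has values in $E^{1/p}$. There is a $\Gamma$-stable orthogonal decomposition $K_\infty^\flat = \widehat{\bigoplus} E^{1/p} (t^\flat)^\alpha$, with $\alpha \in (\ZZ[1/p] \cap [0,1/p))^d$. If $\alpha_i \neq 0$, then $|\epsilon^{\alpha_i}-1| \geq |p|^{T_0/p^2}$. For the $i$-th generator $\gamma_i$ of $\Gamma$, the operator $\gamma_i - 1$ is then invertible on the corresponding summand, with inverse of norm at most $|p|^{-T_0/p^2}$. Moreover, $H^1(G_{K_\infty},\fo_L)$ is almost zero \cite[Proposition~7.13]{scholze-perfectoid}.

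Two facts follow. First, $\partial v$ is reduced only if $v \in E^{1/p}$. Second, for any $\mu>1$, every continuous cocycle $b$ can be written as
\[
b = \partial s' + b', \qquad b' \text{ reduced}, \qquad \|b'\| \leq \mu \|b\|, \qquad |s'| \leq \mu |p|^{-T_0/p^2} \|b\|.
\]

For (a), apply this to $b = \partial s$ with $\mu$ close to $1$. We get $|s'|<1$ and $s - s' \in E^{1/p}$. Conversely, every $s \in \fo_{E^{1/p}}$ satisfies $\|\partial s\| \leq |p|^T$.

For (b), write $a = \partial s_0 + b_0$ with $b_0$ reduced. The distance from $s_0$ to $E^{1/p}$ is attained, since $s_0$ is a limit of elements of finite extensions, and these have orthonormal bases containing $1$. So we may assume that $|s_0|$ equals this distance. Suppose that $|s| \leq M$ and $\|a - \partial s\| \leq |p|^T M$, and decompose $b = a - \partial s$ as above. Then $|s'| \leq M$ and $v = s + s' - s_0 \in E^{1/p}$. Hence $|s_0| \leq M$ and $|v| \leq M$, and $\|b_0\| = \|b' + \partial v\| \leq \mu |p|^T M$. Letting $\mu \to 1$ shows that $s_0$ attains the infimum.
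\end{proof}

\begin{lemma} \label{L:dlog}
Let $a = \sum a_i \chi_{u_i}$ with $a_i \in \fo_{C^\flat}$. If $\|\sum a_i^\sharp \dlog u_i\| \leq |p|$, then $N_{K,T_0}(a) \leq |p|^{-T_0/p}$.
\end{lemma}
\begin{proof}
Write $u_i^\flat = (1+x_i) v_i$ with $v_i \in \fo_E^\times$ and $|x_i| \leq |p|$. By \eqref{eq:taylor}, up to cochains of norm at most $|p|$,
\[
\frac{\partial x_i}{\epsilon-1} \equiv \chi_{u_i} - \sum_j \frac{\vartheta_j(v_i)}{v_i} \chi_{t_j}.
\]
Modulo $p$, the $\vartheta_j(v_i)/v_i$ are the coordinates of $\dlog u_i$. So $s = \sum a_i x_i/(\epsilon-1)$ satisfies $\|a - \partial s\| \leq |p|$ and $|s| \leq |p|^{1-T_0}$. It remains to note that $1 - T_0 = -T_0/p$.
\end{proof}

\begin{defn} \label{D:residues}
Let $H_0 \subseteq H^1(Y,\FF_p)$ be the kernel of restriction to the points of $V_Y$. Put $H = H^1(Y,\FF_p)/H_0$ and $h = \dim H$; this is finite by \cite[Theorem~5.1]{scholze-hodge}. Fix classes $c_1,\dots,c_h$ lifting a basis of $H$. The function $N_T = \max_{y \in V_Y} N_{\calH(y),T}$ is a $Q$-invariant norm on $H \otimes C^\flat$. Its unit ball $\Lambda_T$ is contained in $H \otimes \fo_{C^\flat}$ and is stable under $\varphi$.

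Let $T$ be admissible and let $a \in \Lambda_T$. By Lemma~\ref{L:tate}(b), at each $y \in V_Y$ there is $s_y$ with $|s_y| \leq 1$ and $\|a - \partial s_y\| \leq |p|^T$. By Lemma~\ref{L:tate}(a), the class of $\overline{s}_y^p$ modulo $\kappa(y)$ depends only on $a$. It is Galois invariant, because $\sigma(\overline{s}_y) - \overline{s}_y \in k$. We obtain a semilinear map
\[
\res_T: \Lambda_T \otimes k \to \prod_{y \in V_Y} \sE(\kappa(y)).
\]
Its image $\fd_T$ is stable under $Q$ and Frobenius.
\end{defn}

\begin{defn} \label{D:forms}
Represent $c_i$ at $y \in V_Y$ by a unit $u_{i,y}$. For $a \in C^h$, put $\omega(a) = (\sum_i a_i \dlog u_{i,y})_y$. Another choice of units changes $\omega(a)$ by at most $|p|\,|a|$. Let
\[
\fa \subset \prod_{y \in V_Y} \Omega^1_{\kappa(y)/k}
\]
be the space of reductions of the $\omega(a)$ with $\|\omega(a)\| \leq 1$ and $|p|\,|a|<1$. It is independent of the units and of the basis of $H$, so it is $Q$-stable.
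\end{defn}

\begin{prop} \label{P:volume}
We have $h \leq 2(\dim \fa + \max_T \dim \fd_T)$, where $T$ runs over the admissible values.
\end{prop}
\begin{proof}
Define $\vol(T)$ by $N_T(c_1 \wedge \cdots \wedge c_h) = |p|^{-\vol(T)}$. This function is Lipschitz, and $\vol(pT) = p \vol(T)$ by \eqref{eq:scaling}. Its average slope on the interval of admissible values is therefore $\vol(T_0)/T_0$.

Choose an orthonormal basis of $C^h$ which is orthogonal for the seminorm $\|\omega(\cdot)\|$. Exactly $\dim \fa$ of its members satisfy $\|\omega(a)\| > |p|$. Transfer it modulo $p$ to a basis of $H \otimes \fo_{C^\flat}$. Use the trivial bound for these members and Lemma~\ref{L:dlog} for the others. We get
\[
\vol(T_0)/T_0 \leq \dim \fa + h/p.
\]

Now let $T$ be admissible. Choose a basis of $\Lambda_T$ whose first $h - \dim \fd_T$ members reduce into the kernel of $\res_T$. For these members, Lemma~\ref{L:tate}(a) allows us to choose all the $s_y$ with $|s_y|<1$. So for $T'<T$ close to $T$, they satisfy $N_{T'} \leq |p|^{T-T'}$. The other members satisfy $N_{T'} \leq 1$. Thus
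\[
\vol(T) - \vol(T') \geq (h - \dim \fd_T)(T-T').
\]
Comparing with the average slope gives $h - \max_T \dim \fd_T \leq \dim \fa + h/p$, which proves the claim.
\end{proof}

\section{Estimates on wide open curves} \label{S:curves}

It remains to bound the ranks of $\fa$ and $\fd_T$ on test curves.

\begin{hypothesis}
Throughout \S\ref{S:curves}, fix $\eta \in V$ and a chart in which $|z(\eta)|<\rho$. Take $C', Z^+, Z, x_y$ as in Proposition~\ref{P:curves}. Let $\fa_\eta$ and $\fd_{T,\eta}$ be the projections of $\fa$ and $\fd_T$ to the factors indexed by $y \mapsto \eta$.
\end{hypothesis}

\begin{lemma} \label{L:rank forms}
The rank of $\fa_\eta$ on a test curve is at most $2g(Z) + e(Z) + n$.
\end{lemma}
\begin{proof}
By Kummer theory, $c_i$ is represented on $Z^+$ by a meromorphic function $f_i$ whose divisor is divisible by $p$. At a type 2 point above $y \in V_Y$, the forms $\dlog f_i$ and $\dlog u_{i,y}$ differ by at most $|p|$. Consider the $\fo_{C'}$-span of the forms $\sum a_i \dlog f_i$, with $a$ as in the definition of $\fa$. Its members have only simple poles, with residues of absolute value less than $1$. They have norm at most $1$ at the $x_y$, and also at the limit points of the ends of $Z$, by Proposition~\ref{P:curves}(b). Their reductions at the $x_y$ make up the restriction of $\fa_\eta$ to the test curve.

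Let $\omega$ be such a form. We claim that its nonzero reductions at the $x_y$ have at most $2g(Z)+e(Z)$ zeros in total. Choose a skeleton of $Z$ which has the $x_y$ as vertices, includes rays to the zeros and poles of $\omega$, and on whose edges $u = \log \|\omega\|$ is affine. Let $S$ be the finite subgraph spanned by the vertices with $u \geq 0$.

Consider a direction $v$ at a vertex of $S$ which is not along an edge of $S$. If $v$ is along one of the $e(Z)$ edges running to the ends, then $u$ has slope at most $0$, so $\ord_v \overline{\omega} \geq -1$. Otherwise $u$ has negative slope, so $\ord_v \overline{\omega} \geq 0$. (No ray to a pole starts in $S$, as $u$ is a negative constant on such a ray.) The two directions along an edge of $S$ have orders summing to $-2$, and the orders at a vertex of genus $g$ sum to $2g-2$. Hence the orders in the directions leaving $S$ have sum at most $2g(Z)$. If the reduction at $x_y$ is nonzero, then $u(x_y) = 0$, so each of its zeros is a direction leaving $S$. This proves the claim.

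Now take $\omega$ general, so that at each $x_y$ its reduction has the least possible order at every point. If this reduction is nonzero and has $\nu_y$ zeros, then the space of all reductions at $x_y$ has dimension at most $\nu_y + 1$. Sum over $y$.
\end{proof}

For $\fd_T$ we need a strict maximum principle for sections of $\calO^+/\varpi$ on the \'etale site of the associated adic space.

\begin{lemma} \label{L:contraction}
Let $x$ be a type 2 point of a wide open curve $Z'$ over $C'$, and let $\varpi \in C'$ satisfy $|p| \leq |\varpi| < 1$. There is $\theta \in [|\varpi|,1)$ such that for every $s \in H^0(Z', \calO^+/\varpi)$, the value of $s$ at $x$ lies within $\theta$ of an element of $\fo_{C'}$.
\end{lemma}
\begin{proof}
For $j$ large in terms of $\varpi$, the power $f = s^{p^j}$ is a well-defined section of $\calO^+/p^4$. Its value at any point is Galois invariant modulo $p^4$. By Ax's theorem \cite{ax}, whose loss $|p|^{-p/(p-1)^2}$ is at most $|p|^{-2}$, this value lies within $|p|^2$ of the field of the point. So near every point, $f$ agrees modulo $p$ with a holomorphic function. For $c \in \fo_{C'}$, the function $u_c = \log \max(|f-c|,|p|)$ is therefore subharmonic, and it is at most $0$.

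All but finitely many directions at $x$ are open discs. The others begin with annuli, of modulus at least some $w>0$. Let $c$ lift the value of $f$ at a rigid point of one of the discs, and suppose that $|(f-c)(x)|>|p|$. By the maximum principle on that disc, no other constant is closer to $f$ at $x$. So the normalized reduction of $f - c$ at $x$ is nonconstant, and has a pole. In that direction $u_c$ has slope at least $1$, so the direction is not a disc. By convexity along the annulus, $u_c(x) \leq -w$. Thus $|(f-c)(x)| \leq \max(|p|,e^{-w})$ in all cases, and we conclude by taking $p^j$-th roots.
\end{proof}

\begin{lemma} \label{L:rank residues}
For every admissible $T$, the rank of $\fd_{T,\eta}$ on a test curve is at most $2g(Z)$.
\end{lemma}
\begin{proof}
Choose $\varpi \in C$ with $|\varpi| = |p|^T$, and view $\fo_{C'}/\varpi$ as a quotient of $\fo_{C'^\flat}$. Using the lifts $c_i$, each element of $\Lambda' = \Lambda_T \otimes \fo_{C'^\flat}$ defines a class in $H^1(Z,\calO^+/\varpi)$. Let $Z' \to Z$ be the $\FF_p^h$-torsor given by the $c_i$. Let $\theta$ be a constant as in Lemma~\ref{L:contraction} which works for all points of $Z'$ above the $x_y$. Choose $\mu \in C^\flat$ with $|\mu|<1$ so close to $1$ that $|\mu|^2>\theta$, and such that $|p|^{T'} = |p|^T/|\mu|^2$ defines an admissible $T'$.

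Let $a$ be a member of a basis of $\Lambda_T$. The limit point $x$ of an end of $Z$ lies above $V_Y$. So there is an integral element $s$, algebraic over $\calH(x)$, with $\partial s \equiv a \pmod{\varpi}$. We may approximate $s$ by a function on a finite \'etale Galois cover of a neighbourhood of $x$. After multiplication by $\mu$ the relevant inequalities are strict, so they persist near $x$. Thus the class of $\mu a$ is trivial on a small annulus at each end of $Z$. Gluing in trivial torsors on discs, we extend it to $\overline{Z}$.

By the primitive comparison theorem \cite[Theorem~5.1]{scholze-hodge}, the map
\[
H^1(\overline{Z},\FF_p) \otimes \fo_{C'}/\varpi \to H^1(\overline{Z},\calO^+/\varpi)
\]
is an almost isomorphism. Hence the map $\Lambda' \to H^1(Z,\calO^+/\varpi)$ given by $a \mapsto \mu^2 a$ factors through a free $\fo_{C'^\flat}$-module of rank $2g(Z)$. It therefore vanishes on a direct summand $\Lambda''$ of corank at most $2g(Z)$.

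Let $a \in \Lambda''$. There is $s \in H^0(Z',\calO^+/\varpi)$ with $\partial s = \mu^2 a$. Evaluate $s$ above $x_y$, subtract the constant given by Lemma~\ref{L:contraction}, lift to the tilt, and divide by $\mu^2$. We obtain $s'$ with $|s'|<1$ and $\|a - \partial s'\| \leq |p|^{T'}$ on $G_{\calH(x_y)}$.

On the other hand, the elements $s_y$ attached to the basis of $\Lambda_T$ combine linearly to an element $s''$ with $|s''| \leq 1$ and $\|a - \partial s''\| \leq |p|^T$ on $G_{\calH(x_y)}$. The restriction of $\res_T(a)$ to $F_y$ is the class of $(\overline{s}'')^p$. Apply Lemma~\ref{L:tate}(a) to $s'' - s'$, over $C'$ and with $T'$. We find that $\overline{s}'' \in F_y^{1/p}$, so this class vanishes. As this holds for all $y$ and all $a \in \Lambda''$, the rank is at most $2g(Z)$.
\end{proof}

\section{Linear growth} \label{S:growth}

We can now assemble the proof.

\begin{theorem} \label{T:smooth}
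Under Hypotheses~\ref{H:field} and~\ref{H:cover}, we have $\dim H^1(Y,\FF_\ell) = O(n)$ for every prime $\ell$, with a constant independent of $\ell$.
\end{theorem}
\begin{proof}
For each chart $U$, choose a curve $Z_U$ as in Proposition~\ref{P:curves}, for an arbitrary fixed $\eta$. By part (d) of that proposition, a class in the kernel of
\[
H^1(Y,\FF_\ell) \to \bigoplus_U H^1(Z_U,\FF_\ell)
\]
is trivial on each $Y_{U(\rho_0)}$. So it comes from the \v{C}ech cohomology of this covering. The pairwise intersections have $O(n)$ components, so the kernel has dimension $O(n)$. For $\ell \neq p$, we have $\dim H^1(Z_U,\FF_\ell) \leq 2g(Z_U) + e(Z_U) = O(n)$, which finishes this case.

Let $\ell = p$. A class in $H_0$ splits near the ends of each $Z_U$, so its restriction extends to $\overline{Z}_U$. Hence $\dim H_0 \leq \sum_U 2g(Z_U) + O(n) = O(n)$.

For $\eta \in V$, the spaces $\fa_\eta$ and $\fd_{T,\eta}$ have rank $O(n)$ on a test curve, independently of $T$. This follows from Lemmas~\ref{L:rank forms} and~\ref{L:rank residues} and Proposition~\ref{P:curves}(a). By Propositions~\ref{P:grid} and~\ref{P:frobenius grid}, they have dimension $O(n)$. Since $V$ is a fixed finite set, the same holds for $\fa$ and $\fd_T$. Proposition~\ref{P:volume} now gives $h = O(n)$.
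\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We prove (a) for all torsors under finite groups, connected or not. Connected covers stay connected when the algebraically closed field $C$ is enlarged, so we may assume Hypothesis~\ref{H:field}. If $X$ is smooth, we may treat its components separately. Those of dimension at least $2$ are covered by Theorem~\ref{T:smooth}. The others are points or projective curves, for which the claim follows from the Riemann--Hurwitz formula.

In general we may assume that $X$ is reduced, and we use induction on the dimension. By resolution of singularities \cite{temkin-resolution}, there is a proper map $\widetilde{X} \to X$ with $\widetilde{X}$ smooth, which is an isomorphism away from a nowhere dense closed subspace $S$. Let $\widetilde{S}$ be the preimage of $S$. Proper base change gives an exact sequence
\[
H^0(Y_{\widetilde{S}},\FF_\ell) \to H^1(Y,\FF_\ell) \to H^1(Y_{\widetilde{X}},\FF_\ell) \oplus H^1(Y_S,\FF_\ell).
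\]
The outer terms have dimension $O(\deg(Y/X))$, uniformly in $\ell$. This proves (a).

For (b), the number of topological generators of $N^{\mathrm{ab}}$ is the supremum over $\ell$ of $\dim \Hom(N,\FF_\ell)$. This is bounded by (a), applied to the cover corresponding to $N$.
\end{proof}

The following example shows that there is no purely local linear bound, even between nested domains.

\begin{example} \label{E:log}
For $m$ prime to $p$, consider the cover $y^{p^a} = 1 + t^m$ of the open unit disc, which is Galois of degree $n = p^a$. Above the Gauss point with $|t|^m = |p|^{a + 1/(p-1)}$, it has $p^{a-1}$ points. Each has residue curve $y^p - y = t^m$, of genus $(p-1)(m-1)/2$. These points lie over a fixed smaller disc provided that $m$ is at most a suitable constant times $a$. The genus over that disc can thus have order $n \log n$. On a proper space, this behaviour is excluded by Proposition~\ref{P:harnack}.
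\end{example}

\begin{remark} \label{R:limits}
The Galois hypothesis enters twice. It makes the different constant on fibres in Proposition~\ref{P:harnack}, and it supplies the symmetry used in Proposition~\ref{P:generators} and Lemma~\ref{L:rado}. Finite generation of $\pi_1(X)$ would require, in addition, a bound on $H^1$ of every local system which is linear in the rank, together with control of the nonabelian chief factors. Our argument gives neither.
\end{remark}

\end{document}
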